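\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Br}{Br}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FP}{\widehat{\mathcal{P}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Orders of braid group images]
{Orders of braid group images from twisted quantum doubles and weakly group-theoretical categories}
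\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The braid group representations arising from twisted quantum doubles, and more generally from weakly group-theoretical braided fusion categories, are known to have finite images. We determine how fast these images grow. For every object there are a positive integer $b$ and a constant $\kappa$ such that the logarithm of the order of the image of $\B_n$ lies between $b^{n-\kappa}-1$ and $n^\kappa b^n$. For the regular module of $D^\omega(G)$ we compute $b$ from $G$ and $\omega$. We also show that the pure braid group images of a nilpotent modular category eventually have the same nilpotency class as the category. For twisted doubles of $p$-groups of class $c$ the possible values are exactly $c,\dots,2c$, which answers a question of Etingof, Rowell and Witherspoon.
\end{abstract}
\maketitle

\section{Introduction}

An object $X$ of a braided tensor category determines a representation $\phi_X^n$ of the braid group $\B_n$ on $X^{\ot n}$. Etingof, Rowell and Witherspoon \cite{ERW} proved that its image is finite when $X$ is a module over the twisted quantum double $D^\omega(G)$ of a finite group. They realized the image as a subquotient of a monomial group of degree $|G|^{2n}$, so the logarithm of its order is $O(n|G|^{2n})$. Later work, guided by a conjecture of Naidu and Rowell \cite{NR}, has mostly asked when finiteness holds. Green and Nikshych \cite{GN} proved it for all weakly group-theoretical braided fusion categories; see \cite{Gu,LR1} for mapping class groups and \cite{ABCPT,LR2} for converses. Particular images have been computed as Hurwitz monodromy groups \cite{AH,RV}. Here we ask in general: \emph{How large are these finite groups?}

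We show that for every object $X$ of a weakly group-theoretical braided fusion category there are a positive \emph{integer} $b$ and a constant $\kappa$ with
$$
b^{\,n-\kappa}-1\ \le\ \log_2|\phi^n_X(\B_n)|\ \le\ n^\kappa\, b^{\,n}\qquad(n\ge2).
$$
This is Theorem \ref{wgt}. It rests on the case of $D^\omega(G)$-modules, which we prove in any characteristic (Theorem \ref{main}). The largest $b$ occurring for a given pair $(G,\omega)$ is the optimal replacement for the base $|G|^2$ in the bound of \cite{ERW}. We compute it in Theorem \ref{regular}; it divides the index of the Fitting subgroup of $G$, and it can depend on $\omega$.

We do not determine the polynomial factor in general. We do so for the direct sum of the simple objects of a nilpotent modular category, where we also find the nilpotency class of the image of the pure braid group $\PP_n$ (Theorem \ref{nil}). Corollary \ref{pgroup} then answers the first question in \cite[Section 5]{ERW}. The corresponding relation between nilpotency and Brunnian links for untwisted gauge theories appears in \cite{NPQ}, where the twisted case is left open.

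Our results are analogous to the dichotomy of Higman and P.\ Neumann for orders of relatively free groups \cite{Hi,Ke}, and to the integrality of the exponent of a PI-algebra \cite{GZ}. We borrow the use of commutators to interpolate functions on groups from \cite{MR}, and the use of pairs of strands of trivial total degree from anyonic computation \cite{Mo}. The passage to weakly group-theoretical categories refines the fiber product method of \cite{GN,LR1}.

Sections \ref{btc} and \ref{dg} collect what we need about braided categories and about $D^\omega(G)$. The theorems are stated and proved in Section \ref{mt}, and Section \ref{qu} lists what remains open.

\section{Braided categories and growth rates}\label{btc}

Our terminology follows \cite{BK,DGNO}. Fusion categories are over $\C$, logarithms are to base $2$, and $\kappa$ denotes a constant independent of $n$ which may change from line to line. We write $[a,b]=aba^{-1}b^{-1}$, and $L_1(U)\supset L_2(U)\supset\cdots$ for the lower central series of a group $U$. If $U$ is finite, $F(U)$ is its Fitting subgroup, that is, its largest nilpotent normal subgroup.

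Let $\beta_1,\dots,\beta_{n-1}$ be the standard generators of $\B_n$. In a ribbon category the \textbf{framed pure braid group} $\FP_n=\PP_n\times\Z^n$ acts naturally on $X_1\ot\cdots\ot X_n$, the $i$th generator $\tau_i$ of $\Z^n$ acting by the twist of $X_i$. If the $X_i$ are themselves tensor products, this is the action of a framed pure braid on more strands, obtained by \textbf{cabling}.

Let $\Gamma_n(X)=\phi^n_X(\PP_n)$ and $\ell_n(X)=\log|\Gamma_n(X)|$. The sequence $\ell_n(X)$ is nondecreasing. We say that $X$ has \textbf{growth rate} $b=b(X)\ge 1$ if
\begin{equation}\label{rate}
b^{\,n-\kappa}-1\le \ell_n(X)\le n^\kappa b^{\,n}\qquad(n\ge 2).
\end{equation}
Replacing $\PP_n$ by $\B_n$, or by $\FP_n$ when the twist has finite order, changes $\ell_n(X)$ by $O(n\log n)$. It therefore does not affect this condition.

The following lemma is standard.

\begin{lemma}\label{cover}
Let $U$ be a finite group and $\xi\in H^i(U,A)$, where $i\ge2$ and $A$ is a finite module or the multiplicative group of an algebraically closed field. There is a surjection of finite groups $\pi:\widetilde U\to U$ such that $\pi^*\xi$ is trivial and $\pi^{-1}(F(U))$ is nilpotent. If $U$ is a $p$-group, so is $\widetilde U$.
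\end{lemma}

\begin{proof}
We may assume $A$ finite, since in the second case $\xi$ comes from the $|U|$th roots of unity. Free profinite groups have cohomological dimension at most one, so some finite group mapping onto $U$ kills $\xi$. Let $\widetilde U$ be a minimal subgroup of it that maps onto $U$. Then $\ker\pi$ lies in the Frattini subgroup, and $\pi^{-1}(F(U))$ is nilpotent by Gasch\"utz's theorem \cite[A.9.3]{DH}. The last claim follows from minimality and Sylow's theorem.
\end{proof}

The rest of this section is needed only for Theorem \ref{wgt}. A \textbf{metric group} is a finite abelian group $A$ with a quadratic form $q:A\to\C^\times$ whose bicharacter $\langle\ ,\,\rangle$ is nondegenerate. A subgroup is isotropic if $q=1$ on it, and Lagrangian if it also equals its orthogonal complement. By a \textbf{$G$-extension of $A$} we mean a faithfully graded braided $G$-crossed fusion category $\DD=\bigoplus_{g\in G}\DD_g$ whose trivial component is the pointed category of $(A,q)$. Then $G$ acts on $A$ by isometries.

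An object $X$ of the braided category $\DD^G$ decomposes in $\DD$ as $\bigoplus X_g$. Its \textbf{support} is $\{g:X_g\ne0\}$, and for $x\in G^n$ we put $X_x=X_{x_1}\ot\cdots\ot X_{x_n}$. The braiding on $X_g\ot X_h$ is the crossed braiding followed by the equivariant structure $g(X_h)\to X_{ghg^{-1}}$. Keeping only the degrees in a subgroup $E$ gives an $E$-extension of $A$ and an equivariant object $X|_E$, and $(X|_E)^{\ot n}$ is a $\B_n$-stable summand of $X^{\ot n}$ in $\DD$. We use three known facts.

\begin{enumerate}
\item[(E1)] The center of a weakly group-theoretical fusion category has the form $\DD^G$ for a $G$-extension $\DD$ of a metric group \cite[Proposition 3.10]{GN}.
\item[(E2)] If $A$ has a $G$-stable Lagrangian subgroup $\Lambda$, then $\DD^G\simeq\Mod$-$D^\omega(\widetilde G)$ for some $\widetilde G$ and $\omega$ (\cite[Lemma 6.3]{GN}, \cite[Theorem 4.64]{DGNO}). Here $\Rep\widetilde G$ is the equivariantization of the subcategory spanned by $\Lambda$, so $\widetilde G$ is an extension of $G$ by the dual $G$-module of $\Lambda$. Supports in $\widetilde G$ map to supports in $G$, as the latter are read off from the double braiding with $\Rep G$.
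\item[(E3)] An action of $G$ on $A$ by isometries comes from a $G$-extension if two successive obstructions, in $H^3(G,A)$ and $H^4(G,\C^\times)$, vanish \cite[Theorem 7.12 and Section 8]{ENO2}.
\end{enumerate}

\section{The twisted quantum double}\label{dg}

Let $k$ be an algebraically closed field, $G$ a finite group with identity $e$, and $\omega$ a normalized $3$-cocycle with values in the roots of unity of $k$. Every class in $H^3(G,k^\times)$ has such a representative. The quasi-Hopf algebra $D=D^\omega(G)$ of \cite{DPR} has basis $\delta_x\overline g$ and multiplication
$$
(\delta_x\overline g)(\delta_y\overline h)=\delta_{x,gyg^{-1}}\,
\frac{\omega(x,g,h)\,\omega(g,h,(gh)^{-1}xgh)}{\omega(g,g^{-1}xg,h)}\;\delta_x\overline{gh}.
$$
A module $V$ is graded by $V_x=\delta_xV$, and $\overline g$ conjugates degrees by $g$. On vectors of degrees $x,y,z$ the associator is $\omega(x,y,z)^{-1}$. If $v$ has degree $x$, the braiding is $v\ot w\mapsto\overline xw\ot v$ and the twist, which has finite order, is $v\mapsto\overline xv$. We define the support of $V$, and $V_x$ for $x\in G^n$, as in Section \ref{btc}. A change of bracketing is scalar on each $V_x$, so it does not affect whether a braid is the identity there.

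We call $\beta\in\FP_n$ \textbf{trivial at} $x\in G^n$ if it fixes $\delta_x:=\delta_{x_1}\ot\cdots\ot\delta_{x_n}\in D^{\ot n}$. Every vector of degree $x_i$ in a module is the image of $\delta_{x_i}$ under a module map. Hence such a $\beta$ fixes all products of vectors of degrees $x_1,\dots,x_n$ in arbitrary modules.

For any group $E$, framed braids act on tuples $v=(x_1,g_1;\dots;x_n,g_n)\in E^{2n}$ by
\begin{align*}
\beta_i&:(x_i,g_i;\,x_{i+1},g_{i+1})\mapsto(x_ix_{i+1}x_i^{-1},x_ig_{i+1};\,x_i,g_i),\\
\tau_i&:(x_i,g_i)\mapsto(x_i,x_ig_i).
\end{align*}
Write $(x,e)$ for the tuple with all $g_i=e$. The next lemma is a form of the familiar link between $D^\omega(G)$ and Dijkgraaf--Witten theory \cite{Fre}.

\begin{lemma}\label{homology}
(i) To $x\in E^n$ and $\beta\in\FP_n$ stabilizing $(x,e)$ one can attach a class $[\beta,x]\in H_3(E,\Z)$, natural in $E$, such that for $E=G$ we have $\beta\delta_x=\omega([\beta,x])\,\delta_x$.

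(ii) Every class in $H_3(E,\Z)$ has the form $\pm[\beta,x]$ for some $n$, $\beta$ and $x$.
\end{lemma}

\begin{proof}
The generators permute the basis of $D^{\ot n}$ as above, up to a scalar $\omega(c)$, where $c$ is a chain in the normalized bar complex. For $\tau_i$ we have $c=[x_i|g_i|g_i^{-1}x_ig_i]$. For $\beta_i$, put $u=x_1\cdots x_{i-1}$, $y=x_{i+1}$, $y'=x_iyx_i^{-1}$ and $g=g_{i+1}$. Then
$$
c=[u|y'|x_i]-[u|x_i|y]+[y'|x_i|g]+[x_i|g|g^{-1}yg]-[x_i|y|g].
$$
Let
$$
s(v)=\sum_{i=1}^n\bigl([x_i|g_i]-[g_i|g_i^{-1}x_ig_i]-[x_1\cdots x_{i-1}|x_i]\bigr).
$$
In both cases, expanding the boundary gives $\partial c=s(v')-s(v)$, where $v'$ is the image of $v$. Summing along a word for $\beta$, we get a chain $c_\beta(v)$, natural in $E$, with boundary $s(\beta v)-s(v)$. Taking $v=(x,e)$ proves (i).

Represent a given class by a map $M\to BE$ from a closed connected oriented $3$-manifold. There is an open book decomposition of $M$ whose page $\Sigma$ is a disk with $n$ holes \cite[Section 10K]{Ro}. Put a vertex on each boundary circle. The fundamental groupoid of $\Sigma$ is free on loops $x_i$ around the holes and arcs $g_i$ leading to them, and the monodromy acts on it as some $\beta\in\FP_n$ does in the formulas above. The chain $s$ is the fundamental chain of $\Sigma$, cut into $n$ annuli and a polygon.

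Cut $M$ along a page. The fundamental chain of the result gives a $3$-chain $c'$ of the free group $\Fr_{2n}$ on the $x_i,g_i$, with boundary $s(\beta v)-s(v)$ for a suitable orientation. Since $H_3(\Fr_{2n})=0$, the difference $c'-c_\beta(v)$ is a boundary. We may assume that $M\to BE$ collapses the tree formed by the arcs $g_i$. It then defines a tuple $(x,e)$ stabilized by $\beta$, and it sends $c'$ to a cycle representing the given class up to sign.
\end{proof}

\begin{lemma}\label{push}
(i) Fix one strand and a word $f$ in the degrees of the other strands. There is a pure braid which, whenever the chosen strand has degree $e$, acts on it by the value of $f$ and acts as the identity on the others.

(ii) Let $z\neq0$ be a vector of degree $e$ in some module, and $z'=z^{\ot|G|}$. If $\beta\in\FP_m$ moves a product $v=v_1\ot\cdots\ot v_m$ of homogeneous vectors, then it moves $(z'\ot v_1)\ot\cdots\ot(z'\ot v_m)$.
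\end{lemma}

\begin{proof}
The degree $e$ part of a module is an ordinary representation of $G$, and it contributes no cocycle factors because $\omega$ is normalized. A strand of degree $e$ can thus cross a strand of degree $x$ without affecting it. Depending on the sign of the crossing, it is either unchanged or acted on by $x^{\pm1}$. This gives (i). In (ii), the image vector is $g_1z'\ot\cdots\ot g_mz'\ot\beta v$ for some $g_i\in G$, up to the order of the factors. If it equals the original vector, then $z$ is an eigenvector of each $g_i$. Hence $g_iz'=z'$, and $\beta v=v$.
\end{proof}

We refer to (i) as \textbf{pushing along $f$}. Pushing a cable of total degree $e$ conjugates the degrees of its strands by the value of $f$.

Finally, let $k=\C$ and let $A$ be an abelian normal subgroup of a finite group $E$, with dual $A^\vee$. The $D(E)$-modules supported in $A$ on which $A$ acts trivially form a Lagrangian subcategory $\Rep(A^\vee\rtimes E/A)$. Hence, as in \cite{NN}, for some $\omega$ there is a braided equivalence
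\begin{equation}\label{morita}
\Mod\mbox{-}D(E)\simeq\Mod\mbox{-}D^\omega(A^\vee\rtimes E/A).
\end{equation}

\section{The orders of the images}\label{mt}

\subsection*{The case of an arbitrary $D^\omega(G)$-module}

\begin{theorem}\label{main}
Let $V\ne0$ be a finite dimensional $D^\omega(G)$-module with support $S$, and let $H=\langle S\rangle$. Then $V$ has a growth rate $b(V)$, which is an integer. Moreover
$$
|SC/C|\le b(V)\le|SF(H)/F(H)|
$$
whenever $C$ is the centralizer in $H$ of a chief factor of $H$.
\end{theorem}

These centralizers intersect in $F(H)$. So $\ell_n(V)$ is polynomially bounded if and only if $S$ lies in one coset of $F(H)$. If $H$ is nonabelian simple, then $b(V)=|S|$.

The proof takes four lemmas. The first gives the upper bound.

\begin{lemma}\label{upper}
Let $U\subset G$ be a subgroup and $\Omega$ a coset of $F(U)^n$ in $U^n$, $n\ge2$. The braids that are trivial at every $x\in\Omega$ form a subgroup of $\FP_n$ of index at most $2^{n^\kappa}$, with $\kappa$ depending only on $G$ and $\omega$.
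\end{lemma}

\begin{proof}
Apply Lemma \ref{cover} to $\omega|_U$. Let $c$ and $r$ be the class and exponent of $\pi^{-1}(F(U))$. The coset $\Omega$ defines a homomorphism $\Fr_n\to U/F(U)$, whose kernel $R$ is free of rank at most $n|U|$. Therefore $Q=\Fr_n/L_{c+1}(R)R^r$ satisfies $\log|Q|=O(n^c)$. Let $\xi\in Q^n$ be the tuple of generators. The stabilizer of $(\xi,e)$ has index at most $|Q|^{2n}$. For $x\in\Omega$, any lift $\tilde x\in\widetilde U^n$ is the image of $\xi$ under a homomorphism $Q\to\widetilde U$. So each $\beta$ in this stabilizer also stabilizes $(\tilde x,e)$ and $(x,e)$, and $\omega([\beta,x])=(\pi^*\omega)([\beta,\tilde x])=1$.
\end{proof}

For the lower bound we construct braids that act in just one degree out of $b^n$, using a bounded number of extra strands. A \textbf{polynomial function} $U^n\to U$ is one given by a word in the variables and in constants from $U$.

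\begin{lemma}\label{local}
Let $M/N$ be a chief factor of a finite group $U$, with centralizer $C\ne U$. There are $g_1,\dots,g_l\in U$ with the following property. For any $n$, any coset $\Omega$ of $C^n$ in $U^n$, and any polynomial function $f$ with $f(\Omega)\subset M$, there are polynomial functions $f_1,\dots,f_l$, equal to $e$ outside $\Omega$, with $\prod_j[f_j,g_j]\equiv f \pmod N$ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the finite group of polynomial functions on $U^n$, and $\mathcal Q_0$ the normal subgroup of those mapping $\Omega$ into $M$. Let $\mathcal A$ be the group of maps $\Omega\to M/N$ induced by $\mathcal Q_0$. Each element of $\mathcal Q$ is constant modulo $C$ on $\Omega$, so it acts on $\mathcal A$ as its value at a fixed point $z\in\Omega$ does.

If $M/N$ is abelian, $\mathcal A$ is a direct sum of copies of the $U$-module $M/N$. Otherwise $M\cap C=N$, and $\mathcal A=M/N$ consists of constants. In both cases $[\mathcal A,K]=\mathcal A$ for every normal subgroup $K$ of $U$ not contained in $C$. Also, every element of $\mathcal A$ has the form $\prod_j[a_j,g_j]$ with $a_j\in\mathcal A$, where $g_1,\dots,g_l$ runs through $U$ once in the first case and $|U|$ times in the second.

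Choose a normal subgroup $\mathcal N\subset\mathcal Q_0$ of $\mathcal Q$ that is minimal subject to mapping onto $\mathcal A$. For $y\notin\Omega$, let $\mathcal Q_y$ be the kernel of evaluation at $y$. Its values at $z$ form a normal subgroup of $U$. This subgroup contains every $z_iy_i^{-1}$, so it is not contained in $C$. Thus $[\mathcal N,\mathcal Q_y]$ maps onto $\mathcal A$, and minimality gives $\mathcal N=[\mathcal N,\mathcal Q_y]\subset\mathcal Q_y$. Now write the image of $f$ as $\prod_j[a_j,g_j]$ and lift each $a_j$ to $f_j\in\mathcal N$.
\end{proof}

\begin{lemma}\label{detect}
For each finite group $U$ there are $g_1,\dots,g_l\in U$ with the following property. For any $n$ and $t\in U^n$ there are polynomial functions $f_j(z,y)$ on $U\times U^n$ such that $f_j(z,t)=e$ for all $z$, and such that
$$
r_y(z)=\Bigl(\prod_{j=1}^l[f_j(z,y),g_j]\Bigr)z
$$
maps $U$ into a proper subgroup whenever $y\notin tF(U)^n$.
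\end{lemma}

\begin{proof}
The group $F(U)$ is the intersection of the centralizers $C$ of those chief factors $M/N$ for which there is a proper subgroup $K\supset N$ with $KM=U$ \cite[A.13.8]{DH}. Without changing $C$ or losing this property, we may assume $C\subset M$. Indeed, replace $M/N$ by $MC/C$ if it is nonabelian, and by $C/(K\cap C)$ if it is abelian.

Fix one such factor with $C\ne U$. Consider a coset $\Omega=z_0C\times y_0C^n$ with $t\notin y_0C^n$, and choose $z_1\in K\cap Mz_0$. The function $z_1z^{-1}$ maps $\Omega$ into $M$, so Lemma \ref{local} applies to it. For each $j$, multiply the resulting functions $f_j$ over all these cosets, which are disjoint. This gives a map $r_y$ of the stated form. If $y\in tC^n$, all $f_j(z,y)$ equal $e$ and $r_y$ is the identity. For all other $y$ we have $r_y(U)\subset K$.

Now compose these maps, one for each $C\neq U$. The composite again has the stated form. If $y\notin tF(U)^n$, some factor is not the identity, and the outermost such factor has its image in a proper subgroup.
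\end{proof}

For $u\in G^m$, let $\nu(u)$ be the number of distinct classes of $u_1,\dots,u_m$ modulo the Fitting subgroup of $\langle u_1,\dots,u_m\rangle$. Given $\beta\in\FP_m$ and $x\in S^m$, call a polynomial function $\rho:H\to H$ \textbf{active} if $\beta$ moves some product $v_1\ot\cdots\ot v_m$ in which each $v_i$ is a vector of degree $\rho(x_i)$ in a tensor power of $V$. We apply $\rho$ to tuples entrywise.

\begin{lemma}\label{lower}
Let $\rho$ be an active function for which $U=\langle\rho(x_1),\dots,\rho(x_m)\rangle$ has the least possible order, and let $b=\nu(\rho(x))$. Then $\ell_n(V)\ge b^{\,n-\kappa}-1$.
\end{lemma}

\begin{proof}
Assume $b\ge2$. Choose $T\subset\{x_1,\dots,x_m\}$ of size $b$ on which $\rho$ is injective modulo $F(U)$. We may take $v_i\in V_{w_i}$ for tuples $w_i$ with entries in $S$. Let $g_j$ be as in Lemma \ref{detect}, and choose tuples $a_j,a_j'$ with entries in $S$ and products $g_j,g_j^{-1}$. Put
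$$
a=(a_1,a_1',\dots,a_l,a_l'),\qquad a^+=(a_1,a_1',a_1',\dots,a_l,a_l',a_l').
$$
Let $u$ be the concatenation of the $m$ blocks $(a,\dots,a,a^+,w_i)$, each containing $|G|-1$ copies of $a$, followed by a list of the elements of $S$. Its length $n_0$ does not depend on $n$. We consider the nonzero subspaces $V_{(u,y)}\subset V^{\ot(n_0+n)}$ for $y\in T^n$.

Fix $t\in T^n$ and apply Lemma \ref{detect} to $\rho(t)$. Each $f_j(\rho(x_i),\rho(y))$ is a word in the degrees of the last $|S|+n$ strands. Define a braid $\alpha_t$ in two steps. First, for all $i$ and $j$, push the cable $(a_j,a_j')$ of the $i$th copy of $a^+$ along this word. Second, move the $a_j'$ half of each pushed cable to the far left, choosing the crossings so that the degrees of the strands it passes are unchanged.

The braid $\alpha_t$ maps $V_{(u,y)}$ onto a component in which the remainder of the $i$th block has total degree $r_{\rho(y)}(\rho(x_i))$. Let $\beta^c$ be the cabling of $\beta$ along these $m$ remainders, and put $\gamma_t=\alpha_t^{-1}\beta^c\alpha_t\in\FP_{n_0+n}$.

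If $y\ne t$, these total degrees generate a proper subgroup of $U$. The word defining $r_{\rho(y)}$ makes sense on $H$, and $r_{\rho(y)}\circ\rho$ is not active, by minimality. So $\gamma_t$ is the identity on $V_{(u,y)}$. If $y=t$, the remainder of the $i$th block is $(a,\dots,a,w_i)$ with $|G|$ copies of $a$. By Lemma \ref{push}(ii), $\gamma_t$ is not the identity on $V_{(u,t)}$.

Thus, if we require braids to fix the spaces $V_{(u,t)}$ pointwise, one $t$ after another, each step gives a strictly smaller subgroup. The image of $\FP_{n_0+n}$ therefore has order at least $2^{b^n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N_n(b)\subset\FP_n$ consist of the braids trivial at every $u\in G^n$ with $\nu(u)\le b$. These tuples are covered by $O(b^n)$ cosets of the kind in Lemma \ref{upper}, so
$$\log[\FP_n:N_n(b)]\le n^\kappa b^n.$$
Let $b$ be the least positive integer such that $N_n(b)$ acts trivially on $V^{\ot n}$ for all $n$. It exists and is at most $|SF(H)/F(H)|$, because $U\cap F(H)\subset F(U)$ for all subgroups $U\subset H$. The upper bound in \eqref{rate} follows.

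If $b\ge2$, some $\beta\in N_m(b-1)$ is not the identity on some $V_x$, so the identity function is active for $\beta$ and $x$. Every active $\rho$ has $\nu(\rho(x))\ge b$, since otherwise $\beta$ would be trivial at $\rho(x)$. Lemma \ref{lower} gives the lower bound in \eqref{rate}.

Finally, let $C\neq H$ be the centralizer of a chief factor $M/N$ of $H$, and let $T\subset S$ represent $SC/C$. For $t\in T^n$, Lemma \ref{local} gives a polynomial function $f_t$ with $f_t(t)\in M\setminus N$ and $f_t(y)=e$ for all other $y\in T^n$. The element $f_t(t)$ is not central in $H$. Take a cable of total degree $e$ containing every degree in $S$, and push it along $f_t$, using $|S|$ more strands for the constants. This changes the degrees if $y=t$ and is the identity otherwise. As before, $b\ge|T|$.
\end{proof}

\subsection*{The case of the regular module}

The regular module has the largest growth rate among $D^\omega(G)$-modules. Denote this rate by $b(G,\omega)$. Call a subgroup $H\subset G$ \textbf{redundant} if there are a finite group $E$, a surjection $\pi:E\to H$, and nonsurjective homomorphisms $\pi_1,\dots,\pi_s:E\to H$, $s\geq 1$, not necessarily distinct, such that
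$$
\textstyle\bigcap_j\ker\pi_j=\{e\}\qquad\text{and}\qquad\pi^*\omega=\prod_j\pi_j^*\omega\ \text{ in }H^3(E,k^\times).
$$
Otherwise call $H$ \textbf{critical}. This is modeled on the critical groups in the theory of varieties \cite{Ne}. The proof below shows that it suffices to test a single explicit $E$.

\begin{theorem}\label{regular}
The integer $b(G,\omega)$ is the maximum of $[H:F(H)]$ over the critical subgroups $H$ of $G$. In particular it divides $[G:F(G)]$.
\end{theorem}

\begin{proof}
Let $H$ be redundant, and let $\beta$ be trivial at all tuples lying in proper subgroups of $H$. Lift $x\in H^n$ to $\tilde x\in E^n$. Then $\beta$ stabilizes each $(\pi_j\tilde x,e)$, hence also $(\tilde x,e)$, and $\omega([\beta,x])=\prod_j\omega([\beta,\pi_j\tilde x])=1$. By induction, a braid that is trivial at all tuples lying in critical subgroups acts trivially on $D^{\ot n}$. So Lemma \ref{upper} bounds $b(G,\omega)$ by the stated maximum.

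Conversely, let $H\ne\{e\}$ be critical. Since $D^\omega(H)^{\ot n}$ is a $\B_n$-stable subspace of $D^{\ot n}$, we may assume $G=H$. By Lemma \ref{lower} for $V=D$, it suffices to find a braid $\beta$ and a tuple $x$ containing every element of $H$ such that $\beta$ is not trivial at $x$, but is trivial at $\rho(x)$ for every map $\rho:H\to H$ with $\langle\rho(H)\rangle\ne H$.

Let $\Fr$ be the free group on the set $H$. The maps $\rho$ just described correspond to the nonsurjective homomorphisms $\pi_\rho:\Fr\to H$, and the identity map gives a surjection $\pi$. Put $R=\bigcap\ker\pi_\rho$ and $E=\Fr/R$.

Suppose first that $\pi(f)\ne e$ for some $f\in R$. Let $x$ be a list of the elements of $H$, followed by $|H|$ equal entries. These last entries form a cable of total degree $e$, both in $x$ and in every $\rho(x)$. Pushing it along $f$ gives the required $\beta$.

Otherwise $\pi$ factors through $E$. As $H$ is critical, $\pi^*\omega$ is not in the subgroup of $H^3(E,k^\times)=\Hom(H_3(E,\Z),k^\times)$ generated by the $\pi_\rho^*\omega$. So some homology class is killed by all $\pi_\rho^*\omega$ but not by $\pi^*\omega$. By Lemma \ref{homology} we may take it to be $[\beta',w]$. Then $\beta'$ is trivial at each $\pi_\rho(w)$, and acts by a scalar other than $1$ in degree $\pi(w)$. Write each $w_i$ as a nonempty positive word in the generators of $\Fr$. Let $x$ be the concatenation of these words and $\beta$ the corresponding cabling of $\beta'$. Appending idle strands, so that all of $H$ occurs in $x$, finishes the construction.

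The divisibility follows from $H\cap F(G)\subset F(H)$.
\end{proof}

\begin{rmk}
The cocycle matters. Let $E=P\rtimes(\Z/2)^2$, where $P$ is the Heisenberg group of order $27$ and each factor $\Z/2$ inverts its own generator of $P$ and fixes the other. Put $v=[x,s^2]$ and $w=[y,t^2]$. The law $[vyvy^{-1},wxwx^{-1}]=e$ fails in $E$. It holds in each proper subgroup, since such a subgroup either meets $P$ in an abelian group or has image of order at most $2$ in $E/P$. So $E$ is critical and $b(E,1)=4$. Applying \eqref{morita} to the center of $P$ gives $b(G,\omega)=4$ for a group $G=(\Z/3)^3\rtimes(\Z/2)^2$. But this $G$ is a subdirect power of $S_3$, so $b(G,1)=b(S_3,1)=2$.
\end{rmk}

\subsection*{The nilpotent case}

From now on $k=\C$. For a fusion category $\CC$, put $\CC^{(0)}=\CC$, and let $\CC^{(j+1)}$ be generated by the objects $Y\ot Y^*$ with $Y\in\CC^{(j)}$ simple. The category is \textbf{nilpotent of class $d$} if $d$ is the least integer with $\CC^{(d)}=\mathrm{Vec}$ \cite{GeN}.

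\begin{theorem}\label{nil}
Let $\CC$ be a modular category, $X$ the direct sum of its simple objects, and $\Gamma_n=\Gamma_n(X)$.

(i) If $\CC$ is nilpotent of class $d\ge1$, then $\Gamma_n$ is finite and nilpotent of class at most $d$, with equality for $n>d$. Moreover $\log|\Gamma_n|$ is a polynomial in $n$ of degree exactly $d+1$.

(ii) If $\CC$ is not nilpotent, then $\log|\Gamma_n|\ge2^n-n-1$ for all $n$.
\end{theorem}

A pure braid is \textbf{Brunnian} if deleting any one strand makes it trivial.

\begin{lemma}\label{brun}
If all Brunnian braids on $m\ge2$ strands act trivially in $\CC$, then $\CC^{(m-2)}=\mathrm{Vec}$.
\end{lemma}

\begin{proof}
Let $\mathcal Y_j$ consist of the objects $Y$ such that every Brunnian braid on $j$ strands acts trivially when one strand is colored $Y$ and the others arbitrarily. The position of that strand is irrelevant, as Brunnian braids form a normal subgroup of $\B_j$. By modularity $\mathcal Y_2=\mathrm{Vec}$. So it suffices to show that $\mathcal K^{(1)}\subset\mathcal Y_j$ for any fusion subcategory $\mathcal K\subset\mathcal Y_{j+1}$, $j\ge2$.

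Let $\beta\in\PP_j$ be Brunnian, fix $W=X_1\ot\cdots\ot X_{j-1}$, and let $f_Y$ be the action of $\beta$ on $W\ot Y$. Regard $\beta$ as an element of $\PP_{j+1}$, put $\beta'=\beta_j^{-1}\beta\beta_j$, and let $\beta^c$ be obtained by doubling the $j$th strand of the original braid. Deleting strands one at a time shows that $[\beta,\beta_j^2]$ and $\beta^c(\beta\beta')^{-1}$ are Brunnian.

Let $Y\in\mathcal K$ be simple. By the first of these braids, $f_Y$ commutes with the double braiding of $Y$ with any simple $Z$. Hence the morphism $W\to W\ot Y\ot Y^*$ adjoint to $f_Y$ is unchanged by the double braiding of $Y\ot Y^*$ with $Z$. Take the partial trace over $Z$. If this morphism has a nonzero component along a simple summand $T$ of $Y\ot Y^*$, then the rows of the $S$-matrix indexed by $T$ and by $\mathbf 1$ are proportional, so $T=\mathbf 1$. Thus $f_Y=a_Y\ot\Id_Y$ with $a_Y\in\End(W)$.

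By the second braid, $\beta^c$ and $\beta\beta'$ agree on $W\ot Y\ot Y'$ for all $Y,Y'\in\mathcal K$. For simple $Y$ this gives $f_{Y\ot Y^*}=a_Ya_{Y^*}\ot\Id$. Restricting to $\mathbf 1\subset Y\ot Y^*$ gives $a_Ya_{Y^*}=\Id$, so $Y\ot Y^*\in\mathcal Y_j$. The same relation shows that $\mathcal K\cap\mathcal Y_j$ is closed under tensor products. It is also closed under sums and summands, so it contains $\mathcal K^{(1)}$.
\end{proof}

\begin{lemma}\label{moves}
If $\CC^{(d)}=\mathrm{Vec}$ with $d\ge1$, then $L_{d+1}(\PP_n)$ acts trivially in $\CC$.
\end{lemma}

\begin{proof}
We use Habiro's $C_m$-moves, as defined in \cite[Section 1]{TY}. Each is a pair of tangles in a ball, and a $C_1$-move is a crossing change. A $C_{m+1}$-move is obtained by \emph{doubling} an arc of a $C_m$-move: in both tangles, a tube around that arc is filled with two arcs hooked together, one attached to each end of the tube. We need two results of Habiro. First, a braid in $L_m(\PP_n)$ can be changed into the trivial string link by $C_m$-moves and isotopies \cite[Section 5]{Ha}. Second, it is enough to use \emph{one-branched} $C_m$-moves, in which every doubling after the first is applied to an arc created by the preceding one \cite[Lemmas 2.1 and 2.2]{TY}.

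Frame corresponding arcs in the two tangles alike. For $m\ge2$, any two arcs of one tangle are isotopic to the corresponding two arcs of the other, so the move preserves self-linking numbers. It therefore suffices to show that the two tangles of a one-branched $C_{d+1}$-move define the same morphism in $\CC$, for all colorings.

We claim that after $j$ doublings the two morphisms agree, provided the arc to be doubled next is colored in $\CC^{(d-j)}$; for $j=d$ there is no restriction. For $j=0$ this holds because $\CC^{(d)}=\mathrm{Vec}$. For the inductive step, let the two new arcs be colored by a simple $Y\in\CC^{(d-j-1)}$ and an arbitrary $Y'$. Slide the hook to the end of the tube where the arc colored $Y'$ is attached. Away from that end we see the previous move, with the doubled arc colored $Y\ot Y^*\in\CC^{(d-j)}$. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nil}]
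In case (i), $\Gamma_n$ has class at most $d$ by Lemma \ref{moves}. It is generated by finitely many conjugates of $\beta_1^2$, which has finite order by Vafa's theorem \cite[Theorem 3.1.19]{BK}, so it is finite. In case (ii) we may assume that it is finite.

Let $\Br_m\subset\Gamma_m$ be the image of the Brunnian braids. Deleting the $i$th strand and reinserting it as an idle strand gives an endomorphism $\epsilon_i$ of $\PP_n$. It kills the standard generators that involve the $i$th strand and fixes the others. The $\epsilon_i$ are commuting idempotents. They descend to $\Gamma_n$, because deleting a strand amounts to coloring it $\mathbf 1$. Their common kernel in $\Gamma_n$ is $\Br_n$: the successive substitutions $\beta\mapsto\beta\epsilon_i(\beta)^{-1}$ make any braid Brunnian, and do not change an image lying in this kernel.

Each $\epsilon_i$ splits $\Gamma_n$ as the semidirect product of its kernel and image, both stable under the other $\epsilon_j$. After splitting $n$ times we have one factor for each set $I$ of strands. It is the common kernel of the $\epsilon_i$, $i\in I$, in the copy of $\Gamma_{|I|}$ on those strands. Thus
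$$
\log|\Gamma_n|=\sum_{m=2}^n\binom nm\log|\Br_m|.
$$
If $\CC$ is not nilpotent, every $\Br_m$ is nontrivial by Lemma \ref{brun}, which proves (ii).

A Brunnian braid on $m$ strands lies in the free group $\Fr_{m-1}=\ker(\PP_m\to\PP_{m-1})$ and dies when any generator is killed. Every nonconstant monomial in its Magnus expansion then contains all the variables, so the braid lies in $L_{m-1}(\PP_m)$. In case (i) this gives $\Br_m=1$ for $m>d+1$. Lemma \ref{brun} gives $1\ne\Br_{d+1}\subset L_d(\Gamma_{d+1})$. As $\Gamma_{d+1}$ embeds in $\Gamma_n$ for $n>d$, (i) follows.
\end{proof}

\begin{corollary}\label{pgroup}
Let $G$ be nilpotent of class $c\ge1$. For $n>2c$, the image of $\PP_n$ in $\End(D^\omega(G)^{\ot n})$ has a nilpotency class $d$ independent of $n$, and $c\le d\le2c$. If $\omega=1$, then $d=c$. For every prime $p$, each $d$ in this range occurs for some $p$-group of class $c$ and some $\omega$.
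\end{corollary}

\begin{proof}
By Theorem \ref{nil} we must bound the class $d$ of $\CC=\Mod$-$D^\omega(G)$; compare \cite{DGNO2}. The subcategory $\Rep G$ has class $c$, so $d\ge c$. A simple module is supported on one conjugacy class, so by induction $\CC^{(j)}$ is supported in $L_{j+1}(G)$. Hence $\CC^{(c)}\subset\Rep G$ and $d\le2c$.

Let $\omega=1$, and suppose that the $j$th center $Z_j(G)$ acts trivially on $\CC^{(j)}$. Since $Z_{j+1}(G)$ centralizes $L_{j+1}(G)$, it acts on the simple objects of $\CC^{(j)}$ by module endomorphisms, hence by scalars. So it acts trivially on $\CC^{(j+1)}$. By induction $\CC^{(c)}=\mathrm{Vec}$.

Now let $c\le d\le2c$, let $E$ be a $p$-group of class $d$, and put $A=L_{c+1}(E)$. Then $A$ is abelian and $E/A$ has class $c$. The $c$th power of the augmentation ideal of $E/A$ kills $A$, hence also $A^\vee$. So $A^\vee\rtimes E/A$ has class $c$, and by \eqref{morita} one of its twisted doubles has a module category of class $d$.
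\end{proof}

\subsection*{The case of weakly group-theoretical categories}

\begin{theorem}\label{wgt}
Every object of a weakly group-theoretical braided fusion category has a growth rate, and this rate is an integer.
\end{theorem}

We will cancel the metric group in (E1) against auxiliary categories whose braid group images are small enough not to affect the answer.

\begin{lemma}\label{aux}
Let $\DD$ be a $G$-extension of $A$ such that the kernel $N$ of the action of $G$ on $A$ is nilpotent. If $R\in\DD^G$ has support $S$, then $\ell_n(R)\le n^\kappa|SN/N|^n$.
\end{lemma}

\begin{proof}
We use Zarhin's trick; compare \cite{LR1}. By the four squares theorem there is an integer $4\times4$ matrix $Q$ with $Q^TQ\equiv-1\pmod{2|A|}$. Its graph is a Lagrangian subgroup of $A^8$. It is stable under the group $E\subset G^8$ of tuples whose entries agree modulo $N$. By (E2), $W=R^{\boxtimes8}|_E$ is a module over a twisted double of a group $\widetilde E$. The preimage of $N^8$ in $\widetilde E$ is a central extension of $N^8$, hence a nilpotent normal subgroup. Theorem \ref{main} gives $\ell_n(W)\le n^\kappa|SN/N|^n$.

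A pure braid that is the identity on $W^{\ot n}$ acts on each $R_x$, $x\in S^n$, by a scalar $\zeta_x$. The product of these scalars over any eight tuples that agree modulo $N$ is $1$. So $\zeta_x^8=1$, and $\zeta_x$ depends only on $x$ modulo $N$. Therefore $\ell_n(R)\le\ell_n(W)+3|SN/N|^n$.
\end{proof}

\begin{lemma}\label{witt}
Let $G$ act on a metric group $A$ by isometries. There are metric groups $A_1,\dots,A_r$ with $G$-actions such that $A\oplus A_1\oplus\cdots\oplus A_r$ has a $G$-stable Lagrangian subgroup, and each $A_j$ satisfies one of the following:
\begin{enumerate}
\item[(a)] the kernel of the action on $A_j$ is $C_G(M)$ for a composition factor $M$ of $A$ with nontrivial action;
\item[(b)] $A_j$ and the image of $G$ in its isometry group are $p$-groups for the same prime $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of composition factors with nontrivial action, and then on $|A|$. If there is a stable isotropic subgroup $I\ne0$, pass to $I^\perp/I$. If an irreducible submodule $M$ is nondegenerate, take $A_1=(M,q^{-1})$ and pass to $M^\perp$.

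Suppose that $A\ne0$ and neither case applies. On an irreducible submodule the bicharacter is trivial, so $q$ restricts to an injective character with values $\pm1$. Hence $A$ is a $2$-group containing a fixed element $\psi$ of order $2$ with $q(\psi)=-1$. If $\psi^\perp=\{0,\psi\}$, then $|A|=4$, and $A_1=(A,q^{-1})$ satisfies (b).

Otherwise let $M=B/\{0,\psi\}$ be an irreducible submodule of $\psi^\perp/\{0,\psi\}$. The bicharacter on $M$ is nondegenerate, since otherwise $\ker(q|_B)$ would be a nonzero stable isotropic subgroup. For $a\in B$ we have $2a\in\{0,\psi\}$ and $q(2a)=\langle a,2a\rangle=1$, so $2a=0$. Since $q(a+\psi)=-q(a)$, the group $C_G(M)$ acts trivially on $B$. The action on $M$ is nontrivial, for otherwise $B$ would contain a nondegenerate submodule of order $2$. Hence the invariant character $a\mapsto\langle a,a\rangle=q(a)^2$ of $M$ is trivial.

So $B$ is a quadratic space over $\mathbb F_2$ whose bilinear form has radical $\{0,\psi\}$. Embed it as the hyperplane $\psi^\perp$ in a nondegenerate quadratic space $A_1$. By Witt's theorem each isometry of $B$ extends to $A_1$. There are two extensions, differing by the reflection in $\psi$, and exactly one has Dickson invariant zero. This defines an action of $G$ on $A_1$ satisfying (a). The diagonal copy $I$ of $B$ in $A\oplus A_1$ is stable and isotropic. The nontrivial composition factors of $I^\perp/I$ are those of $A$ with one copy of $M$ removed, so induction applies.
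\end{proof}

\begin{proof}[Proof of Theorem \ref{wgt}]
A braided fusion category embeds in its center. By (E1) we may assume $0\ne X\in\DD^G$, where $\DD$ is a $G$-extension of $A$. Restricting to a subgroup, we may also assume that the support $S$ of $X$ generates $G$. Let $b_1$ be the largest of $1$ and the numbers $|SC_G(M)/C_G(M)|$, for $M$ a composition factor of $A$.

We first prove that
\begin{equation}\label{bone}
\ell_n(X)\ge b_1^{\,n-\kappa}-1.
\end{equation}
Suppose that $b_1\ge2$ is attained by $M$, and let $T\subset S$ represent $S$ modulo $C_G(M)$. Let $A_X$ be the subgroup of elements of $A$ that occur in tensor powers of $X$. If $Y$ is a simple summand of $X_s$ and $a\in A$, the crossed braiding gives $a\ot Y\cong Y\ot a\cong s(a)\ot Y$. So $s(a)-a$ occurs in $Y\ot Y^*$ and lies in $A_X$. Thus $G$ acts trivially on $A/A_X$ and on its dual $A_X^\perp$, and $M$ is a subquotient of $A_X/(A_X\cap A_X^\perp)$.

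Choose $Z=X\oplus\cdots\oplus X^{\ot l}$ containing every $a\in A_X$, and let $Z[a]$ be the isotypic component of $a$ in $\DD$. Let $u$ list the elements of $S$. In $Z\ot Z\ot X^{\ot(|S|+n)}$ consider the summands
$$Z[a']\ot Z[a]\ot X_{(u,y)}\qquad(a,a'\in A_X,\ y\in T^n).$$
For $f\in\Fr_{|S|+n}$, pushing the second strand along $f$ carries this summand to the one with $f(u,y)a$ in place of $a$. The conjugate of $\beta_1^2$ by this braid therefore acts on it by the scalar $\langle a',f(u,y)a\rangle$. Products of these braids and their inverses act by $\langle a',\xi(u,y)a\rangle$, for arbitrary $\xi$ in the group ring $\Z\Fr_{|S|+n}$.

These scalars determine the action of $\xi(u,y)$ on $M$ for each $y$. The maps $\xi\mapsto\xi(u,y)|_M$ are surjections onto the image of $\Z G$ in $\End(M)$, which is a simple ring. Their kernels are distinct, since they agree on the first $|S|$ generators, whose images generate that ring, but differ on the others. By the Chinese remainder theorem we obtain at least $2^{b_1^n}$ different operators. By cabling, they lie in a product of $l^2$ groups $\Gamma_m(X)$ with $m\le n+|S|+2l$. This proves \eqref{bone}.

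Next take $A_1,\dots,A_r$ as in Lemma \ref{witt}, and let $\overline G_j$ be the image of $G$ in the isometry group of $A_j$. By (E3) and two applications of Lemma \ref{cover}, there are a surjection $G_j\to\overline G_j$ with nilpotent kernel and a $G_j$-extension $\DD_j$ of $A_j$ inducing the given action. Choose $R_j\in\DD_j^{G_j}$ whose support is the preimage of the image of $S$ in $\overline G_j$. Then
$$\ell_n(R_j)\le n^\kappa b_1^{\,n}.$$
In case (a) this is Lemma \ref{aux}. In case (b), $\DD_j^{G_j}$ is nondegenerate of prime power dimension, hence modular and nilpotent \cite[Propositions 8.23, 8.24 and Theorem 8.28]{ENO1}, and Theorem \ref{nil} applies.

Let $E\subset G\times\prod_jG_j$ consist of the tuples $(g,g_1,\dots,g_r)$ such that $g$ and $g_j$ have the same image in $\overline G_j$ for all $j$. By (E2),
$$V=(X\boxtimes R_1\boxtimes\cdots\boxtimes R_r)|_E$$
is a module over a twisted double. Let $K_n\subset\PP_n$ be the common kernel of the representations $\phi^n_{R_j}$. Every element of $S$ lifts to the support of $V$, so a braid in $K_n$ is the identity on $V^{\ot n}$ exactly when it is the identity on $X^{\ot n}$. Hence
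$$
|\ell_n(X)-\ell_n(V)|\le\log[\PP_n:K_n]\le n^\kappa b_1^{\,n}.
$$
Theorem \ref{main} gives $V$ an integer growth rate $b(V)$. If $b(V)>b_1$, the last inequality shows that $X$ has growth rate $b(V)$. Otherwise it shows, together with \eqref{bone}, that $X$ has growth rate $b_1$.
\end{proof}

\section{Questions}\label{qu}

The arguments above leave the following problems open.

\begin{enumerate}
\item Suppose the groups $\Gamma_n(X)$ are not all trivial. Is there an integer $a$ such that $\ell_n(X)/(n^ab(X)^n)$ lies between two positive constants for large $n$? Theorem \ref{nil}(i) is a case where there is.

\item Is there a formula for $b(X)$, for an arbitrary object $X$, as explicit as Theorem \ref{regular}?

\item The mapping class group representations of a weakly group-theoretical modular category have finite projective images \cite{LR1}. Do their orders satisfy an analogue of \eqref{rate}, with the genus in place of $n$?
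\end{enumerate}

\end{document}
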